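\documentclass[11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\opD}{opD}
\DeclareMathOperator{\thr}{th}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}

\title{Trees in NIP $\omega$-categorical structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a strongly dependent $\omega$-categorical theory is either rosy or interprets a dense tree, and not both. In particular, a finitely homogeneous NIP structure has finite thorn-rank exactly when no dense tree is interpretable in it.
\end{abstract}

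\section{Introduction}

In \cite{linear}, Simon proved that an unstable NIP theory has a $\bigvee$-definable linear quasi-order, and hence an interpretable infinite linear order if it is $\omega$-categorical. He proposed to use those orders as building blocks for a classification theory, beginning with $\omega$-categorical structures. The picture put forward in \cite{rankone} is that NIP structures homogeneous in a finite relational language (\emph{finitely homogeneous} ones) are assembled from linear orders and trees. The structure theory has been developed in \cite{rankone} and \cite{OS} under the additional hypothesis of rosiness, which is presented in \cite{rankone} as an informal way of excluding trees.

Dense trees are indeed not rosy (see for instance \cite[Remark 5.3]{EK}). The picture also needs the converse: there should be no non-rosy structures of some other kind, containing no tree at all. To our knowledge this was open, even for finitely homogeneous structures. We prove it here.

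By a \emph{tree} we mean a partial order in which the predecessors of any element form a chain. A non-empty tree is \emph{dense} if there is an element strictly between any $s<t$ and every element lies below two incomparable ones.

\begin{thm}\label{th:main}
Let $T$ be $\omega$-categorical and strongly dependent. Then $T$ is rosy if and only if it does not interpret a dense tree.
\end{thm}

A finitely homogeneous NIP structure has polynomially many types over finite sets, so it has finite dp-rank and the theorem applies to it. Onshuus and Simon \cite{OS} show that if such a structure is rosy, then it has finite thorn-rank and is coordinatized by a set of rank one. We therefore obtain a dichotomy for the whole class.

\begin{cor}
Let $M$ be finitely homogeneous and NIP. Exactly one of the following holds:
\begin{enumerate}
\item $M$ has finite thorn-rank and is coordinatized by a set of thorn-rank one;
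\item $M$ interprets a dense tree.
\end{enumerate}
\end{cor}

The failure of rosiness only provides a tree-shaped array of sets inside some definable family. Other members of that family may cross them in complicated ways. The distance from such an array to an interpretable tree is like the distance from the order property to an interpretable linear order, with one more difficulty. Simon's theorem gives a linear order along a single branch of the array, but its parameters may determine that branch. We have to choose such orders for all branches so that they are \emph{equal} where the branches coincide. Section \ref{sec:convex} shows that, in the absence of trees, the orders agree wherever both are defined. Section \ref{sec:patterns} uses a maximality argument to control their domains. In Section \ref{sec:tree} we study the tree of their initial segments.

\smallskip
Two results are used as black boxes: Simon's construction of linear orders and his finite-cofinite theorem (Facts \ref{fact:linear} and \ref{fact:cofinite}). The idea of taking a maximal family of independent cuts comes from \cite{linear}. The transposition argument in Proposition \ref{prop:nocut} goes back to Shelah \cite{Sh}. The conclusion of Proposition \ref{prop:finite} is a form of the finiteness condition imposed on minimal orders in \cite{rankone}. A different way of forbidding trees, through indiscernibles rather than interpretations, is studied in \cite{KRS}.

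Strong dependence is only used to exclude infinite ird-patterns. We do not know whether it can be weakened to NIP. We obtain nothing for theories which are not $\omega$-categorical, and in particular we do not address the question in \cite{linear} of whether all unstable NIP theories interpret an infinite linear order.

\section{Preliminaries}

We work in $\mathcal U^{eq}$, where $\mathcal U$ is a monster model of a complete theory $T$. Tuples are finite and sets of parameters are small. Definitions and interpretations may use parameters.

\medskip\noindent
\textbf{Assumption:} In all that follows, $T$ is $\omega$-categorical and NIP.

\medskip
We use the following consequences of $\omega$-categoricity freely. A relation invariant over a finite set is definable. The algebraic closure of a finite set meets each sort in a finite set. The finite members of a definable family have bounded size. An infinite linear order which is definable and transitive over a finite set is dense without endpoints.

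\subsection{Indiscernible sequences}

Sequences are indexed by a copy of $\Q$ unless stated otherwise, and $+$ denotes concatenation. A \emph{piece} of a sequence is a non-empty convex subsequence without endpoints. When $B$ is given with a decomposition $B=B^-+B^+$ into two pieces, we say that $a$ \emph{cuts $B$ by} $\phi(x,y)$ if $\phi(a,y)$ holds on $B^-$ and fails on $B^+$. A \emph{window} of $B$ is an end segment of $B^-$ followed by an initial segment of $B^+$.

To \emph{homogenize} finitely many infinite sequences over $Z$ is to replace them by sequences which are mutually indiscernible over $Z$ and satisfy all formulas over $Z$ that held for all choices of increasing tuples. This is possible by Ramsey and compactness. Note that non-algebraicity is a type-definable condition, so it is preserved by such extractions.

\begin{fact}[{\cite[Corollary 3.32]{distal}, see \cite[Fact 3.1]{linear}}]\label{fact:cofinite}
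Let $I_1+I_2+I_3$ be indiscernible, where $I_1,I_3$ are infinite without endpoints and $I_2$ has any order type. If $I_1+I_3$ is indiscernible over $Z$, then $I_1+I_2+I_3$ becomes indiscernible over $Z$ after removing at most $|Z|+|T|$ elements of $I_2$.
\end{fact}

\begin{lemma}\label{lem:fill}
Let $(O_\alpha^-+O_\alpha^+:\alpha\leq n)$ be mutually indiscernible over $Z$, and let $\bar O$ be their union. For each $\alpha$, let $B_\alpha$ be a finite concatenation of pieces such that $O^-_\alpha+B_\alpha+O^+_\alpha$ is indiscernible. If all those pieces are mutually indiscernible over $Z\bar O$, then the sequences $O^-_\alpha+B_\alpha+O^+_\alpha$ are mutually indiscernible over $Z$.
\end{lemma}
\begin{proof}
Lengthen the pieces to size greater than $|Z|+|T|$, keeping them mutually indiscernible over $Z\bar O$. By Fact \ref{fact:cofinite} we can keep a countably infinite part of each piece of $B_0$ so that $O_0^-+B_0+O_0^+$ is indiscernible over $Z$ and the other $O^\pm_\alpha$. The enlarged family is then still mutually indiscernible over $Z$. Do the same for $B_1,\ldots,B_n$ in turn. Any finite tuple from the original pieces has the same type over $Z\bar O$ as a tuple distributed in the same way among the parts we kept.
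\end{proof}

\subsection{Trees}

We say that a tree \emph{contains} $2^{<\omega}$ if $2^{<\omega}$ embeds in it as a partial order. Every dense tree does.

\begin{lemma}\label{lem:tree}
Let $\mathcal T$ be an interpretable tree.
\begin{enumerate}
\item If $\mathcal T$ contains $2^{<\omega}$, then some definable subset of $\mathcal T$ is a dense tree.
\item Otherwise, there is a definable non-increasing map $\rho:\mathcal T\to\omega$ such that for each $\tau$, the set $\{\tau'\geq\tau:\rho(\tau')=\rho(\tau)\}$ is a chain.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Colour a copy of $2^{<\omega}$ by types over the parameters of $\mathcal T$. One of the finitely many colours is cofinal above some node, so some complete type $P$ contains $2^{<\omega}$. By transitivity, each element of $P$ lies below two incomparable ones. If one element of $P$ had an immediate successor in $P$, then all would, and $P$ would have finite intervals of unbounded size. So $P$ is dense.

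(2) Let $\rho(\tau)$ be the largest $n$ such that $2^{\leq n}$ embeds in $\{\tau':\tau'\geq \tau\}$. It is bounded by compactness. Two incomparable elements above $\tau$ with value $n$ give $\rho(\tau)>n$.
\end{proof}

\subsection{Rosiness}

Recall the local thorn-ranks \cite{On,EO}. Given finite sets of formulas $\Delta,\Pi$ and an integer $k$, a definable set $X$ has $\thr(X,\Delta,\Pi,k)\geq 0$ if it is non-empty. It has $\thr(X,\Delta,\Pi,k)\geq n+1$ if, for some $\delta\in\Delta$, $\pi\in\Pi$ and $c$, the family $\{\delta(x,e):\ \models\pi(e,c)\}$ is $k$-inconsistent and $\thr(X\wedge\delta(x,e),\Delta,\Pi,k)\geq n$ for infinitely many $e\models\pi(y,c)$. The theory is \emph{rosy} if all those ranks are finite.

\begin{lemma}\label{lem:easy}
If $T$ interprets a tree containing $2^{<\omega}$, then $T$ is not rosy.
\end{lemma}
\begin{proof}
For $c$ in the tree, call two elements $c$-equivalent if they have the same predecessors in common with $c$. Let $X$ be a definable set containing a copy of $2^{<\omega}$, and take $c$ above all the nodes $0^n$. The subtrees above the nodes $0^n1$ lie in pairwise distinct $c$-classes. So infinitely many $c$-classes meet $X$ in a set containing $2^{<\omega}$. By induction, the corresponding rank of $X$ is at least $n$ for all $n$.
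\end{proof}

\begin{defi}
A \emph{node} is a tuple $d$ with two distinguished subtuples, written $c$ and $e$. A sequence of nodes $D=(d_i)$ is \emph{branching over $A$} if it is $A$-indiscernible and $e_i\notin\acl(Ac_id_{<i})$ for all $i$.

A formula $\psi(x,z)$, where $z$ stands for a node, is \emph{revealing} if it depends on $z$ only through $c$ and $e$, and for any given $x$ and $c$ it holds for boundedly many $e$.
\end{defi}

If $\psi\in L(A)$ is revealing and $D$ is branching over $Aa$, then $\psi(a,z)$ fails on $D$.

\begin{lemma}\label{lem:extend}
If $D$ is branching over $A$ and $Z$ is any set, there is a sequence $D'$, branching over $ADZ$, such that $D+D'$ is $A$-indiscernible.
\end{lemma}
\begin{proof}
Choose nodes $d'_n$, $n<\omega$, successively, keeping $D+(d'_0,\ldots,d'_n)$ indiscernible over $A$. Since $e'_n$ is not algebraic over $ADd'_{<n}c'_n$, we can conjugate $d'_n$ over that set so that $e'_n\notin\acl(ADZd'_{<n}c'_n)$. Then homogenize over $ADZ$.
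\end{proof}

\begin{lemma}\label{lem:start}
If $T$ is not rosy, there are a sequence $D$ branching over $\emptyset$ and a tuple $a$ which cuts $D$ by a revealing formula without parameters.
\end{lemma}
\begin{proof}
Suppose that $\thr(x=x,\Delta,\Pi,k)$ is infinite. Unwinding the definition, we find arbitrarily long finite sequences of pairs $(c_i,e_i)$ and formulas $\delta_i,\pi_i$ as in it, with $e_i\notin\acl(c_{\leq i}e_{<i})$ and $\bigwedge_i\delta_i(x,e_i)$ consistent. Passing to subsequences, we may assume that the formulas are always the same $\delta,\pi$. Let $\psi(x;c,e)$ say that $\delta(x,e)\wedge\pi(e,c)$ holds and that fewer than $k$ values of $e$ satisfy this. Ramsey and compactness give a branching sequence $D^-$ and a tuple $a$ with $\psi(a,z)$ true on $D^-$. Take for $D^+$ a continuation which is branching over $a$.
\end{proof}

\subsection{Op-dimension and linear orders}

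Following \cite{GH} and \cite{linear}, $\opD(x=x)<\aleph_0$ means that no tuple in the variable $x$ cuts each of infinitely many sequences that are mutually indiscernible over some set, by formulas over that set. Op-dimension is at most dp-rank, so this holds for all $x$ when $T$ is strongly dependent.

Fix a formula $\psi(x,z)$. We say that $a$ is \emph{in} a sequence $K$ if $\psi(a,z)$ holds on all of $K$, and \emph{out of} $K$ if it fails on all of $K$. Let $w$ be a tuple containing the parameters of $\psi$, let $\theta(x,w)$ be a formula and let $\Phi$ be the EM-type over $w$ of a $w$-indiscernible sequence. For realizations $a,b$ of $\theta(x,w)$, set
\[a<_w b\iff \text{for some infinite }K\models\Phi,\ a\text{ is out of }K\text{ and }b\text{ is in }K.\]
We call $(w,\theta,\Phi)$, or just $w$, a \emph{linearizer} for $\psi$ if $<_w$ is asymmetric. We then write $a\leq_w b$ for $\neg(b<_wa)$. This relation is total, and it is transitive because any tuple is in or out of an infinite subsequence of a given $K$. By $\omega$-categoricity it is definable over $w$. Let $V_w$ be the associated linear order.

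\begin{fact}[\cite{linear}]\label{fact:linear}
Let $B_0,\ldots,B_n$ be mutually indiscernible over $A$ and suppose that $a$ cuts each $B_\alpha$ by some $\chi_\alpha\in L(A)$. Then there are sequences $B'_\alpha$, a tuple $w$ and a formula $\theta(x,w)$ true of $a$ such that:
\begin{itemize}
\item $B'_\alpha$ has the same EM-type over $A$ as $B_\alpha$, and $a$ cuts it by $\chi_\alpha$;
\item the $B'_\alpha$ are mutually indiscernible over $Aw$;
\item $w$, $\theta$ and the EM-type of $B'_0$ over $w$ form a linearizer for $\chi_0$.
\end{itemize}
\end{fact}

This is Lemma 5.5, Proposition 5.7 and Lemmas 5.10 and 5.11 of \cite{linear}, combined as in the proof of Theorem 5.13 there. Our linearizers correspond to the \emph{linear$_0$} quintuples of that paper. We may add to $w$ any finite part of $A$.

\section{Convex sets in linear orders}\label{sec:convex}

\textbf{Assumption:} In this section, no interpretable tree contains $2^{<\omega}$.

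\medskip
Intervals in dense orders are understood to be open and non-empty. A convex set is \emph{non-trivial} if it has at least two points.

\begin{lemma}\label{lem:ends}
Let $U$ be an interval of an interpretable dense linear order. Let $\Gamma$ be a definable family of non-trivial convex subsets of $U$ such that every subinterval contains a member of $\Gamma$. Then there are $x\in U$ and a subinterval $U'>x$ such that, for all $u<v$ in $U'$, some member of $\Gamma$ contains $x$ and $u$ but not $v$.
\end{lemma}
\begin{proof}
For $x\in U$ and $u,v\in U$ greater than $x$, write $u\sim_x v$ if each member of $\Gamma$ containing $x$ contains both or neither of $u,v$. This is an equivalence relation with convex classes. If $x\leq x'$, then $\sim_{x'}$ refines $\sim_x$ to the right of $x'$. Hence any two classes, for any values of $x$, are nested or disjoint, and the classes form an interpretable tree under reverse inclusion.

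Suppose that the conclusion fails. Given a subinterval, take $G\in\Gamma$ inside it and $x\in G$ which is not the largest element of $G$. There are then $u<v$ in $G$, to the right of $x$, with $u\sim_xv$. Their class is infinite and contained in $G$. So every subinterval contains an infinite class, and every infinite class contains two disjoint ones. The tree thus contains $2^{<\omega}$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:cells}
Let $V$ be an interpretable dense linear order. There is no uniformly definable collection $(\mathcal G_c)_c$ such that:
\begin{itemize}
\item each $\mathcal G_c$ is a non-empty family of pairwise disjoint non-trivial convex subsets of $V$, densely ordered without endpoints;
\item every interval of $V$ contains all the members of some $\mathcal G_c$.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose there is one, and call the members of $\mathcal G_c$ the \emph{cells} of $c$. Enlarge each cell $G$ to the set of points lying above all smaller cells and below all larger cells of $c$. By density the hypotheses are preserved, and we have in addition:
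\begin{itemize}
\item[$(\dagger)$] if $u$ lies in a cell $G$ of $c$ and $v>G$, then $(u,v)$ contains a cell of $c$.
\end{itemize}
We construct points $x_0<\cdots<x_n$ and an interval $U_n>x_n$ by induction. For $S\subseteq\{1,\ldots,n\}$, let $N_S$ be the set of $c$ such that $x_{i-1}$ and $x_i$ lie in one cell of $c$ exactly when $i\in S$. We require, for every $S$:
\begin{itemize}
\item[$(*)$] for all $u<v$ in $U_n$, some $c\in N_S$ has a cell containing $x_n$ and $u$ but not $v$.
\end{itemize}
For $n=0$, this is Lemma \ref{lem:ends}. Assume it for $n$. By $(*)$ and $(\dagger)$, for each $S$, every subinterval of $U_n$ contains a cell of some $c\in N_S$. Apply Lemma \ref{lem:ends} to the cells of members of $N_S$, for each $S$ in turn. Start inside $U_n$, and work each time inside the interval just obtained. Let $x_{n+1}$ and $U_{n+1}$ be the last point and interval produced.

Let $u<v$ be in $U_{n+1}$. By construction, some $c\in N_S$ has a cell inside $U_n$ containing $x_{n+1}$ and $u$ but not $v$. That cell omits $x_n$, which gives $(*)$ for $S$ at stage $n+1$. The cell provided by $(*)$ at stage $n$ contains both $x_n$ and $x_{n+1}$, which gives $(*)$ for $S\cup\{n+1\}$.

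All the sets $N_S$ are non-empty, so the formula ``$x$ and $x'$ lie in one cell of $c$'' has the independence property, a contradiction.
\end{proof}

\begin{prop}\label{prop:finite}
Let $(w,\theta,\Phi)$ be a linearizer and $K^-+K^+\models\Phi$. Let $\mathcal H$ be a definable family of pairwise disjoint non-trivial convex subsets of $V_w$. Then only finitely many members of $\mathcal H$ contain the class of a tuple which is in an infinite subsequence of $K^-$ and out of an infinite subsequence of $K^+$.
\end{prop}
\begin{proof}
Otherwise, there are two such tuples $u<_wv$ with infinitely many members of $\mathcal H$ between them. Among those members choose an infinite complete type $\mathcal G$ over the finitely many parameters involved. It is densely ordered without endpoints.

Passing to subsequences, assume that $u$ is in $K^-$ and $v$ is out of $K^+$. Let $u'<_wv'$ be arbitrary. By compactness, this is witnessed by a sequence of the same order type as $K^-+K^+$. An automorphism $\sigma$ over $w$ sending $K^-+K^+$ to that sequence satisfies $u'<_w\sigma(u)$ and $\sigma(v)<_wv'$. So $V_w$ is dense and each of its intervals contains a conjugate of $\mathcal G$. This contradicts Lemma \ref{lem:cells}.
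\end{proof}

\begin{lemma}\label{lem:agree}
Let $(w,\theta,\Phi)$ and $(w',\theta',\Phi')$ be linearizers for $\psi$. Let $D$ be indiscernible over $ww'$ and realize both $\Phi$ and $\Phi'$. Suppose that $a,b$ satisfy $\theta$ and $\theta'$, and that $a$ is in an infinite subsequence of $D$ and out of a later one. Then $a$ and $b$ compare in the same way under $\leq_w$ and $\leq_{w'}$.
\end{lemma}
\begin{proof}
Let $\leq$ be the transitive closure of $\leq_w\cup\leq_{w'}$ on the set defined by $\theta\wedge\theta'$. It is a linear quasi-order, definable over $ww'$. If $u\leq v$, then $\psi(u,d)\wedge\neg\psi(v,d)$ holds for only finitely many $d\in D$, since this is true of each step.

If the conclusion fails, then the $\leq$-class of $a$ contains two points which are inequivalent for one of the two orders, say $\leq_w$. By NIP, $a$ is in some piece of $D$ and out of a later piece. Order automorphisms of $D$ extend to automorphisms over $ww'$. They give conjugates $a_n$ of $a$, $n<\omega$, which are all in one piece $K^-$, are all out of one later piece $K^+$, and pairwise disagree on infinitely many elements of $D$. The $a_n$ lie in distinct $\leq$-classes. The non-trivial convex hulls in $V_w$ of $\leq$-classes therefore contradict Proposition \ref{prop:finite}.
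\end{proof}

\section{Maximal patterns}\label{sec:patterns}

\textbf{Assumption:} From now on, $T$ is not rosy and $\opD(x=x)<\aleph_0$, where $x$ is the variable of the tuple $a$ in Lemma \ref{lem:start}.

\medskip
Let $\bar\phi=(\phi_\alpha(x,y_\alpha,z_\alpha):1\leq\alpha\leq k)$ be a list of formulas without parameters. Our nodes will have a designated subtuple for each $z_\alpha$, and we write $\phi_\alpha(x,y,d)$ for the corresponding instance. Given sequences $\bar B=(B_1,\ldots,B_k)$, each split into two halves, we say that $d$ \emph{pins $a$ to $\bar B$} if $a$ cuts each $B_\alpha$ by $\phi_\alpha(x,y,d)$.

\begin{defi}
A \emph{$\bar\phi$-pattern} is given by $A,\bar B,D,a$ and $\psi$ such that:
\begin{itemize}
\item[$\bullet_1$] $B_1,\ldots,B_k,D$ are mutually indiscernible over $A$, and $D$ is branching over $A\bar B$;
\item[$\bullet_2$] $\psi\in L(A)$ is revealing and $a$ cuts $D$ by $\psi$;
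\item[$\bullet_3$] every node of $D^+$ pins $a$ to $\bar B$.
\end{itemize}
\end{defi}

We may always add elements of $A$ to the nodes as constant coordinates. So $\bullet_3$ can also be met by formulas whose parameters lie in $A$.

The empty list has a pattern by Lemma \ref{lem:start}. In a pattern, the $B_\alpha$ are mutually indiscernible over $Ad$ for any $d\in D^+$. By compactness and the bound on op-dimension, there is thus no infinite list all of whose finite initial segments have patterns. We fix a \emph{maximal} list $\bar\phi$, of length $k$: it has a pattern, and no list obtained by appending one formula has a pattern.

The first lemma applies to any list. It moves an arbitrary parameter into the nodes.

\begin{lemma}\label{lem:convert}
Let $(\phi'_\alpha:1\leq\alpha\leq n)$ be formulas and $w$ a tuple. Let $B_\alpha=(b^\alpha_s)_{s\in\Q}$ be sequences, $D=(d_r)_{r\in\Q}$ a sequence of nodes, and $\psi\in L(A)$ a revealing formula. Let $F$ be a set of tuples $a$, with positions $(s_1(a),\ldots,s_n(a),r(a))$ that are dense in $\R^{n+1}$. Assume that for all $a\in F$ and all $\alpha,s,r$:
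\begin{itemize}
\item $\phi'_\alpha(a,b^\alpha_s,w)\iff s<s_\alpha(a)$, and $\psi(a,d_r)\iff r<r(a)$;
\item $e_r\notin\acl(A\bar Bc_rd_{<r}F_{<r})$, where $F_{<r}=\{a\in F:r(a)<r\}$.
\end{itemize}
Then there is a $\bar\phi'$-pattern over $A$, with formula $\psi$, whose nodes are pairs $(d',w')$. Moreover:
\begin{enumerate}
\item if $\theta(x,w)$ holds on $F$, then the tuple $a$ of the pattern satisfies $\theta(x,w')$ for all nodes of the right half;
\item if $D$ is indiscernible over $Aw$, then for every node $(d',w')$, the tuple $w'$ and the first components of the earlier nodes have the same type over $A$ as $w$ and $D$.
\end{enumerate}
\end{lemma}
\begin{proof}
We choose automorphisms $\sigma_m$ over $A\bar B$, for $m<\omega$, starting with $\sigma_0=\mathrm{id}$. Let $P_m=c_md_{<m}F_{<m}$. As $e_m\notin\acl(A\bar BP_m)$, we can take $\sigma_m$ to agree with $\sigma_{m-1}$ on $P_m$ and to satisfy
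\[\sigma_m(e_m)\notin\acl\big(A\bar B\,\sigma_{m-1}(P_m)\,\sigma_0(w)\ldots\sigma_{m-1}(w)\big).\]
Set $\hat d_m=(\sigma_m(d_m),\sigma_m(w))$. The $e$-part of $\hat d_m$ is not algebraic over $A\bar B$, its $c$-part and the earlier nodes.

Let $a\in F$ with $m<r(a)<m+1$. Then $\sigma_j(a)$ has the same value $a'$ for all $j>m$. We have $\psi(a',\hat d_j)$ if and only if $j\leq m$. For $j>m$, we have $\phi'_\alpha(a',b^\alpha_s,\sigma_j(w))$ if and only if $s<s_\alpha(a)$, and also $\theta(a',\sigma_j(w))$ in the situation of (1). By density, for any finite increasing tuples from $B_1,\ldots,B_n$ and $(\hat d_m)$, and any prescribed cuts in them, there is an $a'$ behaving in this way. Homogenize those sequences over $A$ and apply compactness. Point (2) holds for the nodes $\hat d_m$ and is preserved.
\end{proof}

\begin{defi}
A \emph{configuration} over $A$ consists of $\bar B$, a tuple $a$, a revealing $\psi\in L(A)$ and a sequence $E=E^0+E^1+E^2$ of pairs $(d_i,l_i)$, where $l_i$ is any tuple. Writing $D=D^0+D^1+D^2$ for the sequence of nodes $d_i$, we require:
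\begin{itemize}
\item $B_1,\ldots,B_k,E$ are mutually indiscernible over $A$, and $D$ is branching over $A\bar B$;
\item $a$ is in $D^0$ and out of $D^1$;
\item all nodes of $D^1$, or all nodes of $D^2$, pin $a$ to $\bar B$.
\end{itemize}
\end{defi}

Given a configuration, homogenize the halves of the $B_\alpha$ and the three parts of $E$ over $Aa$. Index each $B_\alpha$ and $E$ by $\Q$. By the product Ramsey theorem and compactness, there is then a \emph{grid}: a family of tuples $a_u$, where $u=(s_1,\ldots,s_k,r,t)$ consists of irrational numbers with $r<t$, such that:
\begin{itemize}
\item when $B_\alpha$ is split at $s_\alpha$ and $E$ is split at $r$ and $t$, the tuple $a_u$ has the same type over $A$ and the resulting pieces as $a$ had over $A$ and the original pieces;
\item the type over $A$ of finitely many $a_u$ and finitely many elements of the sequences depends only on the order types of the indices in each of the $k+1$ index orders. The last of those orders contains the coordinates $r$ and $t$ and the indices of $E$.
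\end{itemize}
A subset of the grid is \emph{generic} if no two of its members share a coordinate in any of the $k+1$ orders.

\begin{lemma}\label{lem:grid}
Let $F$ be a generic subset of a grid, and let $i$ be greater than all $r$-coordinates of members of $F$. Then $e_i\notin\acl(A\bar BFc_id_{<i})$.
\end{lemma}
\begin{proof}
Otherwise, take a minimal finite $F$ for which this fails at some $i$. It is not empty. The $t$-coordinates of $F$ divide the part of $D$ beyond all the $r$-coordinates into finitely many pieces. Let $P$ be the last piece containing a node $d_i$ with $e_i\in\acl(A\bar BFc_id_{<i})$. If $P$ is bounded above, let $a\in F$ be the member whose $t$-coordinate ends $P$. If not, let $a\in F$ be arbitrary.

There is a revealing formula $\psi'(x,z)$, with parameters in $A\bar Bd_{<i}\cup(F\setminus\{a\})$, true of $(a,d_i)$. By indiscernibility $\psi'(a,z)$ holds on an end segment $D^-$ of $P$ lying after $d_i$. Let $A'$ consist of $A$, $F\setminus\{a\}$ and the parameters of $\psi'$.

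If $P$ is unbounded, or if $a$ is pinned by the nodes between its $r$- and $t$-coordinates, we may shorten $D^-$ so that some node before $D^-$ pins $a$. In that case add this node to $A'$. In the remaining case, $a$ is pinned by all the nodes after $P$.

Take a window $B'_\alpha$ of $B_\alpha$ around the $s_\alpha$-coordinate of $a$, and a window $B'_{k+1}$ of $D$ around its $r$-coordinate. Choose them to avoid the parameters in $A'$, the other coordinates of members of $F$, and $D^-$. Then $a$ cuts $B'_{k+1}$ by $\psi$. The sequences $B'_1,\ldots,B'_{k+1},D^-$ are mutually indiscernible over $A'$, and by minimality of $F$ the last one is branching over $A'\bar B'$.

If $P$ is bounded, let $D^+$ be the next piece. Since $F\setminus\{a\}$ has no coordinate between $D^-$ and $D^+$, the previous sentence remains true for $D^-+D^+$. By the choice of $P$, the formula $\psi'(a,z)$ fails on $D^+$. If $P$ is unbounded, the same properties hold for a continuation $D^+$ of $D^-$ over $A'\bar B'$ which is branching over $a$, as given by Lemma \ref{lem:extend}.

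In both cases $A',\bar B',D^-+D^+,a$ and $\psi'$ form a pattern for the list $\bar\phi$ followed by $\psi$, with the parameters of $\psi$ placed in the nodes. This contradicts maximality.
\end{proof}

\begin{prop}\label{prop:nocut}
In a configuration over $A$, the tuple $a$ does not cut $E^1+E^2$ by any formula over $A\bar B$.
\end{prop}
\begin{proof}
Suppose that it does, by $\chi$. Replacing the $B_\alpha$ by windows and enlarging $A$, we may assume that $\chi\in L(A)$. Form a grid. For irrational $\rho\in(0,1)$ and $t\in(2,3)$, write $a(\rho,t)$ for $a_{(\rho,\ldots,\rho,\rho,t)}$. One of the nodes $d_{3/2}$ and $d_4$, call it $d_*$, pins every $a_u$ with $r\in(0,1)$ and $t\in(2,3)$.

Fix $\rho_1<\cdots<\rho_n$. For distinct $t_1,\ldots,t_n$, the type over $A$ of
\[\big(a(\rho_1,t_1),\ldots,a(\rho_n,t_n)\big)\]
depends only on how the $t_j$ are ordered. Each set of entries with the largest values of $t_j$ is picked out by an instance of $\chi$. If the type did not depend on the ordering, this tuple would be shattered. So by NIP, for large $n$, the type changes when we exchange two adjacent values $t_p$ and $t_q$, where $p<q$.

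Fix the other $n-2$ entries. We obtain an interval $R\subseteq(2,3)$ avoiding their $t$-coordinates, and a formula $\gamma(x,y,w)$, such that for distinct $t,t'\in R$,
\[\models\gamma\big(a(\rho_q,t),a(\rho_p,t'),w\big)\iff t'<t.\]
Here $w$ consists of the other entries and some parameters from $A$. Add $d_*$ to $w$.

Choose disjoint intervals $R_p\ni\rho_p$ and $R_q\ni\rho_q$ in $(0,1)$, containing no other $\rho_j$. The equivalence remains true if the first $k+1$ coordinates of the first argument vary in $R_q$ and those of the second vary in $R_p$. Let $B_{k+1}$ be a sequence of tuples $a(\rho',t')$ with $\rho'\in R_p$, ordered by $t'$, where $t'$ runs through a countable dense subset of $R$. Let $F$ be a countable set of $a_u$ whose indices are dense in $R_q^{k+1}\times R$. We can choose those so that $B_{k+1}\cup F$ is generic.

Restrict $B_1,\ldots,B_k$ and $D$ to $R_q$. By Lemma \ref{lem:grid}, the hypotheses of Lemma \ref{lem:convert} hold for the list $\bar\phi$ followed by $\gamma$. So that list has a pattern, contradicting maximality.
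\end{proof}

We now put a linearizer in each node.

\begin{prop}\label{prop:linpattern}
There is a $\bar\phi$-pattern $(A,\bar B,D,a,\psi)$ in which each node $d$ has a subtuple $w_d$, and a formula $\theta$, such that:
\begin{itemize}
\item the $w_d$ are conjugate linearizers $(w_d,\theta,\Phi_d)$ for $\psi$;
\item the nodes before $d$ realize $\Phi_d$;
\item $\theta(a,w_d)$ holds for all $d\in D^+$.
\end{itemize}
Here $\psi$ and $\Phi_d$ refer only to a fixed subtuple of the nodes.
\end{prop}
\begin{proof}
Start with any $\bar\phi$-pattern. Write its sequences as $O_\alpha^-+B_\alpha+O_\alpha^+$ and $I+D+J$, where $B_\alpha$ and $D$ are windows. Fix $d_*\in J$ and set $A_1=A\bar OIJ$. Apply Fact \ref{fact:linear} over $A_1$, with $D$ and $\psi$ in the role of $B_0$ and $\chi_0$, and with $\chi_\alpha=\phi_\alpha(x,y,d_*)$. Call the new sequences $D$ and $B_\alpha$ again, and include $d_*$ in $w$. Homogenize their halves over $A_1wa$.

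By Lemma \ref{lem:fill}, the sequences $O_\alpha^-+B_\alpha+O_\alpha^+$ and $I+D+J$ are mutually indiscernible over $A$. They have the same joint EM-type as before, so the last one is branching over $A$ and the others.

\smallskip\noindent
\underline{Claim}: The nodes of $D^+$ pin $a$ to $\bar B$.

\noindent\emph{Proof}: The nodes of $J$ pin $a$ to the sequences $O^-_\alpha+O^+_\alpha$. By Proposition \ref{prop:nocut}, applied to $D^-+D^++J$ and the formulas $\phi_\alpha(x,b,z)$ with $b\in O^\pm_\alpha$, so do the nodes of $D^+$. Hence for $d\in D^+$, the formula $\phi_\alpha(a,y,d)$ is true on $O^-_\alpha$ and false on $O^+_\alpha$. It is constant on each of $B_\alpha^-$ and $B_\alpha^+$, with values independent of $d$. So it goes from true to false at one of the three junctions of these four pieces. Choose such a junction for each $\alpha$, and a small window around it.

Suppose that for some $\beta$ this is not the middle junction. Let $(b_i)$ be a window of $B_\beta$ around the middle, disjoint from the window just chosen. Index it along $D$ so that its cut falls inside $D^+$, and set $l_i=(b_i,d_*)$. With the chosen windows this gives a configuration over $A$, in which $a$ cuts $E^1+E^2$ by $\phi_\beta$. That contradicts Proposition \ref{prop:nocut} and proves the claim.

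\smallskip
By the claim, $\bar B$, $D$ and $a$ give a configuration over $A$, with $l_i=w$ for all $i$ and $D^+$ split arbitrarily. In the associated grid, every $a_u$ satisfies $\theta(x,w)$, cuts $D$ at $r$ by $\psi$, and cuts $B_\alpha$ at $s_\alpha$ by $\phi_\alpha(x,y,d_*)$. Choose a generic $F$ whose coordinates $(s_1,\ldots,s_k,r)$ are dense in $\R^{k+1}$. Lemmas \ref{lem:grid} and \ref{lem:convert} give the required pattern.
\end{proof}

\section{Constructing trees}\label{sec:tree}

\textbf{Assumption:} In addition to the hypotheses of Section \ref{sec:patterns}, we suppose towards a contradiction that no interpretable tree contains $2^{<\omega}$.

\medskip
Fix a pattern as in Proposition \ref{prop:linpattern}. Write its first $k$ sequences as $O^-_\alpha+B_\alpha+O^+_\alpha$, where $B_\alpha$ is a window. We abbreviate $\theta(x,w_d)$ and $\leq_{w_d}$ to $\theta(x,d)$ and $\leq_d$. The notation $a\leq_db$ is understood to include $\theta(a,d)\wedge\theta(b,d)$.

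A sequence is \emph{admissible} if it has the same EM-type as $D$ over $A\bar O\bar B$. A node $d$ is \emph{good} for $(a,\bar B')$ if $\theta(a,d)$ holds and $d$ pins $a$ to $\bar B'$. Otherwise it is \emph{bad}.

\begin{lemma}\label{lem:domain}
There are a finite set $C\subseteq A\bar O$ and an integer $N$ with the following property. Let $D'$ be admissible and let $K^0<K^1$ be infinite subsequences of it. Let $a$ be in $K^0$ and out of $K^1$. Let $\bar B'\equiv_C\bar B$ have its halves indiscernible over $aD'$. Then among the nodes of $D'$ after $K^1$, either fewer than $N$ are good for $(a,\bar B')$, or fewer than $N$ are bad.
\end{lemma}
\begin{proof}
A node $d$ can be bad for one of finitely many reasons: $\theta(a,d)$ fails, or some $\phi_\alpha(a,y,d)$ has the wrong value on a whole half of $B'_\alpha$. If the lemma fails, then pigeonhole and compactness give $a$, sequences $\bar B'\equiv_{A\bar O}\bar B$, and a sequence $D'=K^0+K^1+J+J'$ with the EM-type of $D$ over $A\bar O$, such that:
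\begin{itemize}
\item $a$ is in $K^0$ and out of $K^1$;
\item one of $J,J'$ consists of good nodes and the other of nodes which are all bad for the same reason.
\end{itemize}
Homogenize those four pieces and the halves of $\bar B'$ over $A\bar Oa$. Apply Lemma \ref{lem:fill} with $Z=AD'$. It shows that $\bar B'$ has the same joint EM-type over $AD'$ as the sequences $O_\alpha^-+O_\alpha^+$. So $\bar B',D'$ satisfy $\bullet_1$.

The nodes of $K^1$ are now all good or all bad. Let $J^*$ be the one of $J,J'$ which is of the opposite kind. Then $K^0+K^1+J^*$ gives a configuration. The tuple $a$ cuts $K^1+J^*$ by $\theta$, by some $\phi_\alpha(x,b,z)$ with $b\in B'_\alpha$, or by the negation of one of those. This contradicts Proposition \ref{prop:nocut}.
\end{proof}

Let $y$ be a $3N$-tuple in the sort of nodes and let $p,q$ be tuples in the sort of $x$. Define $Y(y,p,q)$ to be the set of all $a$ such that, for some $\bar B'\equiv_C\bar B$, at least $N$ entries $d$ of $y$ are good for $(a,\bar B')$ and satisfy $p\leq_da\leq_dq$. On that set, put $a\preceq b$ if $a\leq_db$ for some entry $d$ of $y$. These relations are invariant over $C$, so the structures $(Y(y,p,q),\preceq)$ form a definable family.

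Let $\mathcal T$ be the set of members of this family which are linear quasi-orders. Set $\tau\leq\tau'$ if $\tau$ is a downward closed subset of $\tau'$ with the induced quasi-order. Then $\mathcal T$ is an interpretable tree.

Let $D'$ be admissible and split into two pieces. A \emph{marker} at this cut is a tuple $p$ which cuts $D'$ there by $\psi$ and such that all the nodes after the cut are good for $(p,\bar B)$. By conjugation, every such cut has a marker. We order markers by their cuts. If $p$ comes strictly before $q$, then $p<_dq$ for all nodes $d$ after the cut of $q$.

\begin{lemma}\label{lem:coherent}
Let $p$ and $q$ be markers for an admissible $D'$, with $p$ before $q$. Let $y$ be an increasing $3N$-tuple of nodes after the cut of $q$. Then $(Y(y,p,q),\preceq)$ is an element $\tau(p,q)$ of $\mathcal T$ which does not depend on $y$. Furthermore:
\begin{enumerate}
\item any two of its points satisfy $\theta(x,d)$ for a common entry $d$ of $y$, and $\preceq$ agrees with $\leq_d$ wherever the latter is defined;
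\item each of its points is in almost all nodes before the cut of $p$, and out of almost all nodes between the cut of $q$ and $y$;
\item it contains all the markers between $p$ and $q$, and $\tau(p,q)\leq\tau(p,q')$ for any later marker $q'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $a\in Y(y,p,q)$. We have $p\leq_da\leq_dq$ for some entry $d$ of $y$, and the nodes before $d$ realize $\Phi_d$. This gives (2), where ``almost all'' means all but finitely many.

Let $y'$ be another such tuple. Let $K^0$ be the part of $D'$ before the cut of $p$, and $K^1$ the part after the cut of $q$ and before both $y$ and $y'$. Take a witness $\bar B'$ for $a$ and homogenize its halves over $CaD'$. It is still a witness. By Lemma \ref{lem:domain}, fewer than $N$ nodes after $K^1$ are bad for $(a,\bar B')$. So more than $2N$ entries of each of $y$ and $y'$ are good.

For any two entries $d,d'$ of $y$ or $y'$, Lemma \ref{lem:agree} applies to the sequence $K^0+K^1$. It shows that $a$ compares in the same way under $\leq_d$ and $\leq_{d'}$ with any tuple for which both comparisons are defined. In particular $a\in Y(y',p,q)$, and $\preceq$ does not depend on $y$. Any three points have a common good entry, so $\preceq$ is a linear quasi-order and (1) holds. For (3), compute both sets using a tuple $y$ after the cut of $q'$. The points $a$ of $\tau(p,q')$ with $a\preceq q$ are then exactly those of $\tau(p,q)$.
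\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
One direction is Lemma \ref{lem:easy}. For the other, by Lemma \ref{lem:tree}(1), it suffices to derive a contradiction from the assumptions of this section.

\medskip\noindent
\underline{Step 1}: We find one linear order which serves for a whole branching sequence and is defined over parameters over which that sequence still branches.

Let $\rho$ be given by Lemma \ref{lem:tree}(2) for $\mathcal T$. Choose an admissible $D_0$ and markers $p$ before $q$ so that $\rho(\tau(p,q))$ is as small as possible. Set $Z=A\bar O\bar BD_0pq$. By Lemma \ref{lem:extend}, there is $D_1$, branching over $Z$, such that $D_0+D_1$ is admissible.

The tuples $p$ and $q$ are still markers for $D_0+D_1$. Indeed, they are out of $D_1$ because $\psi$ is revealing. The nodes of $D_1$ are good for them by Proposition \ref{prop:nocut}, applied to $\theta$ and the formulas $\phi_\alpha(x,b,z)$.

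The set of $\tau\geq\tau(p,q)$ with $\rho(\tau)=\rho(\tau(p,q))$ is a chain. Its union is a linear quasi-order $(\Omega,\preceq)$, definable over a finite $Z_0\subseteq Z$. We include the parameters of $\psi$ in $Z_0$. Take markers $q_1$ before $q_2$ whose cuts lie inside $D_1$, and a tuple $y$ after both. By minimality, $\tau(p,q_2)$ belongs to the chain, so it is an initial segment of $\Omega$.

\medskip\noindent
\underline{Step 2}: We find a convex set which determines the $e$-part of a node up to finitely many choices.

Let $W=\{a\in\tau(p,q_2):q_1\preceq a\}$. It meets infinitely many $\preceq$-classes, by Lemma \ref{lem:coherent}(3). There is $m$ such that, for each $a\in W$, the formula $\psi(a,z)$ fails on fewer than $m$ nodes before the cut of $q_1$. For if not, compactness would give $a\in W$ and an infinite $K$, realizing $\Phi_d$ for all entries $d$ of $y$, with $q_1$ in $K$ and $a$ out of $K$. This contradicts $q_1\preceq a$.

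Choose nodes $d_1<\cdots<d_m$ of $D_1$ before the cut of $q_1$, and set
\[\Omega_n=\{a\in\Omega:\ \models\neg\psi(a,d_j)\text{ for all }j\leq n\}.\]
Then $\Omega_0=\Omega$ and $\Omega_m\cap W=\emptyset$. So for some $n\geq1$, the set $\Omega_{n-1}\cap W$ meets infinitely many classes, while $\Omega_n\cap W$ meets only finitely many. Hence some maximal convex subset $H$ of $\Omega_{n-1}$ on which $\psi(x,d_n)$ holds contains two inequivalent points of $W$. Here convex subsets of $\Omega_{n-1}$ are understood to be closed under $\preceq$-equivalence in $\Omega_{n-1}$.

\medskip\noindent
\underline{Step 3}: We contradict Proposition \ref{prop:finite}.

Let $Z_1=Z_0d_1\ldots d_{n-1}c_n$. Then $\Omega_{n-1}$ is definable over $Z_1$ and $e_n\notin\acl(Z_1)$. As $\psi$ is revealing, $e_n$ is algebraic over $Z_1$ and the code of $H$. So $H$ has infinitely many conjugates over $Z_1$. The maximal convex sets belonging to one value of $e$ are pairwise disjoint, so each point lies in boundedly many of those conjugates.

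No conjugate properly contains another, since we would get arbitrarily long chains of them. The conjugates which meet $H$ and extend beyond it on a given side are finite in number, since any finitely many of them have a common point. So each conjugate meets only finitely many others. By $\omega$-categoricity, the connected components of the intersection graph are finite. Their unions form an infinite family of pairwise disjoint convex subsets of $\Omega_{n-1}$, which is transitive over $Z_1$ and therefore has no least member.

Infinitely many members of this family lie below $H$, hence inside $\tau(p,q_2)$. By Lemma \ref{lem:coherent}(1), there is an entry $d$ of $y$ such that infinitely many of them contain two inequivalent points satisfying $\theta(x,d)$. The convex hulls in $V_{w_d}$ of their traces on $\theta(x,d)$ form an infinite definable family of pairwise disjoint non-trivial convex sets. In view of Lemma \ref{lem:coherent}(2), this contradicts Proposition \ref{prop:finite}.
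\end{proof}

\end{document}
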